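\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\eps{\varepsilon}
\def\OO{\mathcal{O}}
\def\mm{\mathfrak{m}}
\def\MM{\mathcal{M}}
\DeclareMathOperator{\pos}{Pos}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sym}{S}
\DeclareMathOperator{\mat}{M}
\def\rx{\mathbb{R}[\underline{x}]}
\def\rfx{\mathbb{R}(\underline{x})}
\def\sn{\sym_n(\rx)}
\def\sos{\sum \rx^2}
\def\sohs{\sum \mat_n(\rx)^2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\begin{document}
\title[The optimal hypothesis in Finsler's Lemma]{The Optimal Hypothesis in Finsler's Lemma for Matrix Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{15A54, 14P10, 12D15, 13J30}
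\keywords{matrix polynomials, Finsler's Lemma, real algebraic geometry}

\begin{abstract}
Cimpri\v c extended Finsler's Lemma to pairs $F,G$ of symmetric matrices of real multivariate polynomials, assuming that $G$ is negative semidefinite outside a ball. We find the optimal assumption. The extension holds for every $F$ if and only if, outside some ball, either $G$ is semidefinite at each point, or $G$ has at most two positive and at most two negative eigenvalues at each point. There is a similar classification for the variant with an inequality constraint. We also characterize the individual pairs $F,G$ for which the extension holds, which answers Cimpri\v c's Questions A and B. The main tool is a Helly-type theorem for the orderings of a real function field.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines when the following classical result remains true for matrices whose entries are polynomials.

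\begin{lemma}[Finsler \cite{f}]
Let $F,G$ be real symmetric $n\times n$ matrices. Then $u^TFu>0$ for all nonzero $u\in\RR^n$ with $u^TGu=0$ iff $F-rG$ is positive definite for some $r\in\RR$.
\end{lemma}

Our notation follows \cite{c}. Put $\rx=\RR[x_1,\ldots,x_d]$, $d\ge1$. Let $\sn$ be the space of symmetric $n\times n$ matrices over $\rx$, and let $\sos$ and $\sohs$ consist of the sums of squares and of the sums of matrices $H^TH$. The polynomials that are nonnegative on a set $S$ form $\pos(S)$, and $A\cdot B$ denotes the set of finite sums of products. For $G\in\sn$ put
$$O_G=\sohs+\rx\cdot G,\qquad N_G=\sohs+\big(\sos\big)\cdot G.$$
Let $L_G$ (resp.\ $K_G$) be the set of points $a\in\RR^d$ such that $u^TG(a)u=0$ (resp.\ $\ge0$) for some $u\ne0$. Cimpri\v c \cite{c} considered the following properties of a pair $F,G\in\sn$.
\begin{enumerate}
\item[(A1)] $u^TF(a)u>0$ whenever $a\in\RR^d$, $u\neq0$ and $u^TG(a)u=0$.
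\item[(A2)] $(1+s)F\in I_n+O_G$ for some $s\in\sos$.
\item[(A3)] $(1+s)F\in I_n+\pos(L_G)\cdot O_G$ for some $s\in\sos$.
\item[(B1)] $u^TF(a)u>0$ whenever $a\in\RR^d$, $u\neq0$ and $u^TG(a)u\ge0$.
\item[(B2)] $(1+s)F\in I_n+N_G$ for some $s\in\sos$.
\item[(B3)] $(1+s)F\in I_n+\pos(K_G)\cdot N_G$ for some $s\in\sos$.
\end{enumerate}
In each group the second property implies the third, and the third implies the first. Questions A and B of \cite{c} ask for which pairs the three properties are equivalent.

We say that $r$ is a \emph{multiplier} wherever $F-rG\succ0$. A rational function without singularities in $\RR^d$ is called \emph{regular}. We will use the following translation throughout.

\begin{prop}[{\cite[Lemma 1.2, Propositions 2.5 and 2.9]{c}}]\label{translate}
Property (A2) holds iff some regular function is a multiplier on $\RR^d$. Property (A3) holds iff some rational function without singularities in $L_G$ is a multiplier on $L_G$. For $k=1,2,3$, the pair $F,G$ satisfies (B$k$) iff the pair $\tilde F=F\oplus0$, $\tilde G=G\oplus-1$ satisfies (A$k$).
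\end{prop}

Note that the multipliers of $\tilde F,\tilde G$ are the positive multipliers of $F,G$.

The main result of \cite{c} (Proposition 3.2) says that (A1) implies (A2) and (B1) implies (B2) if $G$ is negative semidefinite outside some ball. We replace this by a necessary and sufficient condition. Write $n_+(a)$ and $n_-(a)$ for the numbers of positive and negative eigenvalues of $G(a)$.

\begin{theorem}\label{main}
Let $G\in\sn$.

{\rm(a)} Property (A1) implies (A2) for every $F\in\sn$ iff one of the following holds:
\begin{enumerate}
\item[(a1)] $G(a)$ is semidefinite for all $a$ outside some ball, with a sign that may depend on $a$;
\item[(a2)] $n_+(a)\le2$ and $n_-(a)\le2$ for all $a$ outside some ball.
\end{enumerate}

{\rm(b)} Property (B1) implies (B2) for every $F\in\sn$ iff one of the following holds:
\begin{enumerate}
\item[(b1)] $G(a)\preceq0$ for all $a$ outside some ball;
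\item[(b2)] $G(a)\succeq0$ for all $a$ outside some ball;
\item[(b3)] $n_+(a)\le2$ and $n_-(a)\le1$ for all $a$ outside some ball.
\end{enumerate}
\end{theorem}

Thus Finsler's Lemma holds for all matrix polynomials $F$ when $G=\diag(1,1,-1,-1)$, but not when $G=\diag(1,1,1,-1)$.

The next theorem treats an arbitrary pair and answers Question A. Applied to $\tilde F,\tilde G$, it answers Question B.

\begin{theorem}\label{pairs}
For $F,G\in\sn$ satisfying (A1), the following are equivalent:
\begin{enumerate}
\item $F,G$ satisfy (A2).
\item There is $r\in\rfx$ such that $F-rG\succeq0$ wherever $r$ is defined.
\item There are $r_1,\ldots,r_N\in\rfx$ such that, for any two points outside some proper algebraic subset of $\RR^d$, one of the matrices $F-r_iG$ is defined and positive semidefinite at both points.
\item The roots of $\det(F-TG)$ satisfy the cross-ratio condition {\rm(C)} of Section \ref{sec6}.
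\end{enumerate}
\end{theorem}

Condition (C) does not involve an unknown multiplier. It concerns finitely many semialgebraic sets and divisors on one variety constructed from $F$ and $G$.

For small matrices no assumption on $G$ is needed.

\begin{theorem}\label{small}
In any number of variables, (A1) implies (A2) for $n\le2$, (A1) implies (A3) for $n\le3$, and (B1) implies (B3) for $n\le2$.
\end{theorem}

All three bounds on $n$ are optimal, by \cite[Examples 3.3 and 5.3]{c} and Proposition \ref{translate}. The last implication was proved for $d=1$ in \cite[Proposition 5.4]{c}.

On compact parameter sets, polynomial multipliers exist by a theorem of Bliman \cite{bl}. Ishihara, Kussaba and Borges \cite{ikb} studied continuous and constant multipliers for constraints of the form $G=-B^TB$. Our reduction to valuations adapts the semiordering argument behind the Br\"ocker--Prestel local-global principle \cite{br,pr}. Passing from function fields to points, and reading off obstructions on a normal crossings model, are ideas from the separation theory of semialgebraic sets; see Acquistapace, Andradas and Broglia \cite{aab}. Our counterexamples elaborate the comparison of limits at $\pm\infty$ in \cite[Example 3.3]{c}.

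The paper is arranged as follows. Section \ref{sec2} contains the Helly-type theorem, and Section \ref{sec3} applies it to pencils over real fields. In Section \ref{sec4} we return to matrix polynomials and prove the sufficiency part of Theorem \ref{main}, together with Theorem \ref{small}. Necessity is proved in Section \ref{sec5} and Theorem \ref{pairs} in Section \ref{sec6}.

\section{Linear inequalities over real fields}\label{sec2}

In this section and the next, all fields contain $\RR$ and have finite transcendence degree over it. Let $L$ be a real field and $X_L$ its set of orderings. An element is \emph{totally positive} if it is positive at every ordering.

For a valuation $v$ of $L$ we write $\OO,\mm,k,\Gamma$ for its ring, maximal ideal, residue field and value group. An ordering $\sigma$ is \emph{compatible} with $v$ if $1+\mm$ is $\sigma$-positive, or equivalently if $\OO$ is $\sigma$-convex. It then induces an ordering $\bar\sigma$ of $k$. Let $X_v$ be the set of compatible orderings, and call $v$ \emph{real} if $X_v\ne\emptyset$. By the Baer--Krull Theorem, every ordering of $k$ has the form $\bar\sigma$, and its other lifts have the sign functions $\sgn_\sigma\cdot(\chi\circ v)$, where $\chi\colon\Gamma\to\{\pm1\}$ is a character. See \cite{ep} for valuation theory.

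Fix nonzero linear forms $\ell_1,\ldots,\ell_m$ on $L^2$. For $\sigma\in X_L$ put
\begin{align*}
C_\sigma&=\{z\in L^2\mid \ell_i(z)>_\sigma0\text{ for all }i\},\\
J_\sigma&=\{[z]\in\PP^1(L)\mid z\ne0,\ \ell_i(z)\ge_\sigma0\text{ for all }i\}.
\end{align*}
If $J_\sigma$ has two points, then the sum of the corresponding vectors lies in $C_\sigma$.

\begin{theorem}\label{helly}
Suppose that $C_\sigma\ne\emptyset$ and $J_\sigma\cap J_\tau\ne\emptyset$ for all $\sigma,\tau\in X_L$. Then there is $z\in L^2$ such that every $\ell_i(z)$ is totally positive.
\end{theorem}

We first reduce the problem to one valuation.

\begin{lemma}\label{localglobal}
Suppose that $L\neq\RR$ and that for every real valuation $v$ of rank one there is $z_v\in\bigcap_{\sigma\in X_v}C_\sigma$. Then $\bigcap_{\sigma\in X_L}C_\sigma\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of sums of squares in $L$. A quadratic module is a subset of $L$ that contains $1$ and is closed under addition and under multiplication by $\Sigma$. Call a tuple $(S_1,\ldots,S_m)$ of quadratic modules \emph{bad} if no $z\in L^2$ satisfies $\ell_i(z)\in1+S_i$ for all $i$. If the conclusion fails, then $(\Sigma,\ldots,\Sigma)$ is bad, and Zorn's Lemma gives a maximal bad tuple.

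Suppose that $\pm a\notin S_j$ for some $a$ and $j$. By maximality there are $z_\pm\in L^2$ and nonzero $t_\pm\in\Sigma$ with $\ell_j(z_\pm)\in1+S_j\pm t_\pm a$ and $\ell_i(z_\pm)\in1+S_i$ for $i\ne j$. Then $(t_-z_++t_+z_-)/(t_++t_-)$ contradicts badness. So $S_j\cup-S_j=L$ for all $j$, that is, each $S_j$ is either $L$ or a semiordering.

If $S_i$ is a semiordering, then $\OO_i=\{a\mid N\pm a\in S_i\text{ for some }N\in\NN\}$ is a valuation ring with residue field $\RR$, and its maximal ideal $\mm_i$ satisfies $1+\mm_i\subseteq S_i$; see \cite[Section 5.3]{pd}. This valuation is nontrivial and of finite rank, so it has a real coarsening $v_i$ of rank one. Inequivalent valuations of rank one are independent. By the Approximation Theorem there is $z$ which, for each such $i$, is so $v_i$-close to $z_{v_i}$ that $\ell_i(z)$ is positive on $X_{v_i}$.

In particular, $\ell_i(z)$ is positive at all orderings compatible with $\OO_i$. By the Baer--Krull Theorem, $\ell_i(z)=a_i^2(2+e_i)$ with $a_i\ne0$ and $e_i\in\mm_i$. Put $c=1+\sum_i a_i^{-2}$. Then $\ell_i(cz)\in(1+\Sigma)(1+S_i)\subseteq1+S_i$ for these $i$. The indices with $S_i=L$ impose no condition, so the tuple is not bad, a contradiction.
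\end{proof}

Fix a real valuation $v$ and linear coordinates $\xi,\eta$ on $L^2$. Write $\ell_i=c_i\lambda_i$, where $c_i\in L^\times$ and $\lambda_i$ has coefficients in $\OO$ and nonzero reduction $\bar\lambda_i$. For $\sigma\in X_v$ let $\bar C_\sigma\subseteq k^2$ and $\bar J_\sigma\subseteq\PP^1(k)$ be the sets attached to the forms $\sgn_\sigma(c_i)\bar\lambda_i$ and the ordering $\bar\sigma$. The reduction map $\PP^1(L)\to\PP^1(k)$ sends $J_\sigma$ into $\bar J_\sigma$. So under the assumptions of Theorem \ref{helly}, any two of the sets $\bar J_\sigma$ meet.

\begin{lemma}\label{coord}
Under the assumptions of Theorem \ref{helly}, the coordinates can be chosen so that $\bar C_\sigma\ne\emptyset$ for all $\sigma\in X_v$.
\end{lemma}

\begin{proof}
Take $\xi=\ell_1$. For $\sigma\in X_v$ the set $A_\sigma=\{r\mid\ell_i(1,r)\ge_\sigma0\text{ for all }i\}$ is a nondegenerate closed $\sigma$-interval. Its finite endpoints belong to the finite set $\Theta$ of zeros of the polynomials $\ell_i(1,r)$.

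If all $A_\sigma$ are unbounded, rescale $\eta$ so that $\Theta\subseteq\OO$. Otherwise choose a bounded $A_{\sigma_0}$ whose length has the largest valuation, and replace $\eta$ by a suitable $a\eta+b\xi$ so that its endpoints become $0$ and $1$. Then $J_{\sigma_0}\subseteq\{[1:r]\mid r\in\OO\}$, and every $J_\sigma$ meets $J_{\sigma_0}$.

In both cases every $A_\sigma$ contains some $r\in\OO$, and it is either unbounded or of length not in $\mm$. So it also contains $r+e$ for some unit $e$. Hence $\bar J_\sigma$ has two points, and $\bar C_\sigma\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{helly}]
We use induction on the transcendence degree, the case $L=\RR$ being trivial. By Lemma \ref{localglobal} it suffices to find a solution on $X_v$ for a real valuation $v$ of rank one. Choose coordinates as in Lemma \ref{coord}.

\medskip
Case 1: All $v(c_i)$ are congruent modulo $2\Gamma$.
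\medskip

We may multiply all the forms by one nonzero scalar, and each form by a nonzero square. So we may assume that every $c_i$ is $1$. The forms $\bar\lambda_i$ then satisfy the assumptions of the theorem over $k$, which has smaller transcendence degree. By induction they are totally positive at some $\bar z\in k^2$. Any lift of $\bar z$ is a solution on $X_v$.

\medskip
Case 2: For some character $\chi$, the sign $\chi(v(c_i))$ depends on $i$.
\medskip

This sign splits the indices into two nonempty classes. For $\sigma\in X_v$ let $\sigma'$ be the ordering with sign function $\sgn_\sigma\cdot(\chi\circ v)$. The inequalities defining $\bar J_{\sigma'}$ are those defining $\bar J_\sigma$, reversed in one class. Fix one $\sigma$ and take $p\in\bar J_\sigma\cap\bar J_{\sigma'}$. All forms $\bar\lambda_i$ in one of the two classes, call it $D$, must vanish at $p$. After a coordinate change in $\mathrm{GL}_2(\OO)$ we have $p=[1:0]$. Absorbing units into the $c_i$, we get
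$$\ell_i=c_i(\eta+\eps_i\xi),\qquad \eps_i\in\mm,\quad i\in D.$$

Now let $\sigma\in X_v$ be arbitrary. Since $\bar C_\sigma\ne\emptyset$, the $c_i$ with $i\in D$ have the same sign at $\sigma$. Take $z_1\in\bar C_\sigma$, and take $z_2\in\pm\bar C_{\sigma'}$ with the sign chosen so that $z_2$ satisfies the inequalities of $\bar C_\sigma$ outside $D$. Then the $\eta$-coordinates of $z_1$ and $z_2$ have opposite signs. A positive combination of $z_1$ and $z_2$ therefore has $\eta=0$ and still satisfies the strict inequalities outside $D$. It follows that we can write
$$\ell_j=c_j(\xi+\delta_j\eta),\qquad\delta_j\in\OO,\quad j\notin D,$$
and that these $c_j$ have the same sign at each $\sigma\in X_v$.

Rescale $\eta$ by one of the $c_i$ and $\xi$ by one of the $c_j$, and discard factors that are positive on $X_v$. The forms become $\eta+\eps_i\xi$ and $\xi+\delta_j\eta$ with new coefficients. The products $\eps_i\delta_j$ have not changed, so they lie in $\mm$. Thus $-f<e$, where $e=\min v(\eps_i)$ and $f=\min v(\delta_j)$ may be infinite.

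The group $\Gamma\subseteq\RR$ is cyclic or dense, so $[-f,e]$ contains an element of $2\Gamma$. After rescaling $\eta$ by a square we may assume that $e,f\ge0$. One of them is positive, by symmetry $f$. At $z=(1,1+\sum_i\eps_i^2)$ the forms $\eta+\eps_i\xi$ are totally positive, and the forms $\xi+\delta_j\eta$ take values in $1+\mm$. So $z$ is a solution on $X_v$.
\end{proof}

\section{Pencils over real fields}\label{sec3}

Let $K$ be a real field. We call $F,G\in\sym_n(K)$ a \emph{Finsler pair} if they have a multiplier in the real closure of every ordering of $K$. For such a pair let $L$ be the splitting field of $\det(F-TG)$ over $K$.

\begin{lemma}\label{split}
Every ordering of $K$ extends to $L$, and $F,G$ are simultaneously diagonalizable by congruence over $L$. If $\alpha F-\beta G$ is positive definite at all orderings of $L$ for some $\alpha,\beta\in L$, then $\alpha'F-\beta'G$ is positive definite at all orderings of $K$, where $\alpha',\beta'\in K$ are the means of the conjugates of $\alpha,\beta$.
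\end{lemma}

\begin{proof}
Over each real closure the pencil contains a positive definite matrix, so it is diagonalizable by congruence. Hence $\det(F-TG)$ is nonzero and splits there, which gives the first claim.

Choose $r_0\in K$ such that $H=F-r_0G$ is invertible. The matrix $H^{-1}G$ is self-adjoint with respect to $H$, is diagonalizable over a real closure, and has its eigenvalues in $L$. So $L^n$ is the $H$-orthogonal sum of its eigenspaces. Choosing an $H$-orthogonal basis in each of them diagonalizes $F$ and $G$.

The last claim holds because the Galois group permutes $X_L$.
\end{proof}

Let $\diag(f_i)$ and $\diag(g_i)$ be the diagonalizations. We apply Section \ref{sec2} to the forms
$$\ell_0=\xi,\qquad\ell_i=f_i\xi-g_i\eta\quad(i=1,\ldots,n).$$
All sets $C_\sigma$ are nonempty, since a system of linear inequalities which is solvable in a real closure is solvable in the ordered field itself. Identify $[1:r]$ with $r$ and $[0:1]$ with $\infty$. Then $J_\sigma$ consists of all $r\in L$ with $F-rG\succeq_\sigma0$, together with $\infty$ if $G$ is semidefinite at $\sigma$.

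If $G\ne0$, then $J_\sigma$ is an arc with two distinct \emph{endpoints}. One is the largest $f_i/g_i$ with $g_i<_\sigma0$, and the other is the smallest $f_i/g_i$ with $g_i>_\sigma0$. A missing endpoint is $\infty$.

\begin{prop}\label{field}
A Finsler pair has a multiplier $r\in K$ that works at all orderings iff $J_\sigma\cap J_\tau\ne\emptyset$ for all $\sigma,\tau\in X_L$. This is so in each of the following cases:
\begin{enumerate}
\item $G$ is semidefinite at every ordering.
\item For some $r_0\in K$, $F-r_0G\succeq0$ at every ordering.
\item $G$ has at most two positive and at most two negative eigenvalues at every ordering.
\end{enumerate}
\end{prop}

\begin{proof}
A multiplier lies in every $J_\sigma$. Conversely, Theorem \ref{helly} gives a multiplier $\eta/\xi\in L$, and Lemma \ref{split} gives one in $K$. In case (1) every $J_\sigma$ contains $\infty$, and in case (2) it contains $r_0$.

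In case (3) we may assume that $G\neq0$. Its rank $\rho$ is at most $4$. Let $\theta_1,\ldots,\theta_\rho$ be the quotients $f_i/g_i$ with $g_i\ne0$. If $\rho\le2$, all endpoints lie in $\{\theta_1,\ldots,\theta_\rho,\infty\}$. If $\rho=3$, then $G$ is indefinite at every ordering, so all endpoints lie in $\{\theta_1,\theta_2,\theta_3\}$. In both cases any two arcs share an endpoint.

If $\rho=4$, then two of the $g_i$ are positive and two are negative. So $J_\sigma$ is the interval between the two middle terms of $\theta_1,\ldots,\theta_4$ in the ordering $\sigma$. Suppose that $J_\sigma$ and $J_\tau$ have no common endpoint. Then the $\theta_i$ are distinct, and we may assume that the middle terms are $\theta_1,\theta_2$ at $\sigma$ and $\theta_3,\theta_4$ at $\tau$. The polynomial
$$\phi(T)=(T-\theta_1)(T-\theta_3)-(T-\theta_2)(T-\theta_4)$$
has degree at most one, and
$$\phi(\theta_1)\phi(\theta_2)=(\theta_1-\theta_2)^2(\theta_1-\theta_4)(\theta_2-\theta_3)<_\sigma0,$$
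because $\theta_3$ and $\theta_4$ lie on opposite sides of $J_\sigma$. So $\phi$ has exactly one root, and this root lies in $J_\sigma$. By symmetry it also lies in $J_\tau$.
\end{proof}

\begin{prop}\label{three}
If $F,G$ is a Finsler pair and $n\le3$, then there are $\alpha,\beta\in K$ such that $\alpha F-\beta G$ is positive definite at all orderings.
\end{prop}

\begin{proof}
Consider only the forms $\ell_1,\ldots,\ell_n$. If they are all proportional, then the corresponding sets $J_\sigma$ equal $\PP^1(L)$. Otherwise each $J_\sigma$ contains two of their at most three zeros. In either case any two of these sets meet. Now use Theorem \ref{helly} and Lemma \ref{split}.
\end{proof}

\section{From orderings to points}\label{sec4}

Put $\omega=2+\Vert x\Vert^2$. We use two standard facts. First, a continuous semialgebraic function on a closed semialgebraic subset of $\RR^d$ is smaller than $\omega^N$ for all large $N$ \cite[Proposition 2.6.2]{bcr}. Second, if $V\subseteq\RR^d$ is an irreducible algebraic set, then a semialgebraic condition holds at all orderings of $\RR(V)$ iff it holds on $V$ outside a proper algebraic subset \cite[Chapter 7]{bcr}. In particular, a pair satisfying (A1) is a Finsler pair over every $\RR(V)$.

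\begin{lemma}\label{glue}
Let $\MM$ be an $\rx$-submodule of $\sn$, let $h\in\rx$ and put $S=\{h\ge0\}$. Suppose that for every irreducible algebraic set $V\subseteq\RR^d$, some element of $\MM$ is positive definite at all orderings of $\RR(V)$ at which $h\ge0$. Then some element of $\MM$ is positive definite on $S$.
\end{lemma}

\begin{proof}
We show by noetherian induction that for every algebraic set $W$, some element of $\MM$ is positive definite on $S\cap W$. Let $W\ne\emptyset$. Applying the assumption to one irreducible component, we find $H_1\in\MM$ and a proper algebraic subset $Z=\{q=0\}$ of $W$, containing the other components, such that $H_1\succ0$ on $(S\cap W)\setminus Z$. By induction there is $H_0\in\MM$ with $H_0\succ0$ on $S\cap Z$.

The set $E$ of points of $S\cap W$ where $H_0\not\succ0$ is closed and misses $Z$. So $\Vert H_0\Vert/\lambda_{\min}(q^2H_1)<\omega^N$ on $E$ for some $N$. Since $q^2H_1\succeq0$ on $S\cap W$, the matrix $H_0+\omega^Nq^2H_1$ is positive definite on $S\cap W$.
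\end{proof}

Let $\MM_{F,G}$ be the module generated by $F\oplus1$ and $G\oplus0$. If $\alpha(F\oplus1)-\beta(G\oplus0)\succ0$ on a set, then $\alpha>0$ there and $\beta/\alpha$ is a multiplier. Conversely, a multiplier $p/q$ gives such an element, with $\alpha=q^2$ and $\beta=pq$.

The next lemma is the first part of \cite[Proposition 3.4]{c}. We include a short proof.

\begin{lemma}\label{ball}
If $F,G$ satisfy (A1) and some $H_1\in\MM_{F,G}$ is positive definite for $\Vert x\Vert\ge R$, then $F,G$ satisfy (A2).
\end{lemma}

\begin{proof}
Finsler's Lemma, a partition of unity and Weierstrass approximation give a polynomial multiplier on the ball $\Vert x\Vert\le R+2$. So some $H_0\in\MM_{F,G}$ is positive definite there. Put $w=\Vert x\Vert^2/(R+1)^2$. As $N\to\infty$, the power $w^N$ tends to zero uniformly on $\Vert x\Vert\le R$, and it eventually exceeds any given power of $\omega$ on $\Vert x\Vert\ge R+2$. Hence $H_0+w^NH_1\succ0$ on $\RR^d$ for large $N$.
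\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Assume (A1), and assume that (a1) or (a2) holds where $h=\Vert x\Vert^2-R^2\ge0$. Let $V$ be an irreducible algebraic set such that $h\ge0$ at some ordering of $\RR(V)$. The orderings with this property are exactly those that extend to $K=\RR(V)(\sqrt h)$. Over $K$ the pair $F,G$ is a Finsler pair satisfying (1) or (3) of Proposition \ref{field}, so it has a multiplier. The mean of its conjugates over $\RR(V)$ is a multiplier at all orderings of $\RR(V)$ with $h\ge0$. Lemma \ref{glue}, applied to $\MM_{F,G}$, and Lemma \ref{ball} give (A2).

Now assume (B1). If $G$ satisfies (b1) or (b3), then $\tilde G$ satisfies (a1) or (a2), and (B2) follows. If $G\succeq0$ for $\Vert x\Vert\ge R$, then $F\succ0$ there by (B1). So $\omega^{-N}$ is a positive multiplier there for large $N$, and Lemma \ref{ball} applies to $\tilde F,\tilde G$.
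\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
For $n\le2$, condition (a2) is automatic. Let $n\le3$ and assume (A1). Apply Proposition \ref{three} over each $\RR(V)$ and clear denominators by a square. Lemma \ref{glue}, with $h=1$ and $\MM=\rx F+\rx G$, gives polynomials $\alpha,\beta$ with $\alpha F-\beta G\succ0$ on $\RR^d$. Evaluating this form at a nonzero isotropic vector of $G(a)$ shows that $\alpha(a)>0$ for $a\in L_G$. So $\beta/\alpha$ is a multiplier on $L_G$, and (A3) holds. The last claim follows by passing to $\tilde F,\tilde G$.
\end{proof}

\section{Necessity of the conditions}\label{sec5}

The following example shows the obstruction for a constant $G$.

\begin{ex}
Let $d=1$,
$$G=\diag(1,1,1,-1),\qquad F=\diag(x,-x)\oplus\begin{bmatrix}2+x^2&x^2\\x^2&2+x^2\end{bmatrix}.$$
The multipliers at $x$ form the interval $(-2\sqrt{1+x^2},-|x|)$, so (A1) holds. If $r$ were a regular multiplier, then $r(x)/x$ would have a limit in $[-2,-1]$ at $+\infty$ and a limit in $[1,2]$ at $-\infty$. This is impossible for a rational function.
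\end{ex}

In general we will place a similar obstruction on a curve. We work in $\RR((t))$, with its $t$-adic topology and its two orderings $t>0$ and $t<0$. Put $s=1/t$, so that these orderings correspond to $s\to\pm\infty$. The regular functions of $s$ include $s$ and $s/(1+s^2)$, so they are dense in $\RR((t))$.

\begin{lemma}\label{arc}
Let $U,U'\subseteq\RR^d$ be unbounded open semialgebraic sets whose union contains $\{f\ne0\}$ for some nonzero $f\in\rx$. Then there is a $d$-tuple $\gamma$ of regular functions of $s$ such that $\RR(\gamma)=\RR(s)$, $\gamma$ has a pole at $t=0$, and $\gamma(s)\in U$, $\gamma(-s)\in U'$ for all large $s$.
\end{lemma}

\begin{proof}
If $d=1$, each of $U,U'$ contains a neighbourhood of $+\infty$ or of $-\infty$, and each of $\pm\infty$ has a neighbourhood contained in $U$ or in $U'$. So $\gamma=s$ or $\gamma=-s$ works.

Let $d\ge2$, and extend $U,U'$ to the real closed field of Puiseux series in $\eps>0$. Choose points $a\in U$ and $b\in U'$ of negative order. Choose $u\in\RR^d$ linearly independent of the leading coefficient of $a$ and of that of $b$, such that $c=u/\eps$ satisfies $f(c)\ne0$. All points of the segments $[a,c]$ and $[c,b]$ have negative order, and all but finitely many of them lie in $U\cup U'$. Since $c\in U\cup U'$, one of these segments joins a point of $U$ to a point of $U'$. As $U$ and $U'$ are open and semialgebraic, there are a point $w$ on this segment and a vector $e$ with $w+\delta e\in U$ and $w-\delta e\in U'$ for all small $\delta>0$.

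Let $t$ be a root of $\eps$ such that $w$ and $e$ are Laurent series in $t^2$. For large $N$, the tuple $\gamma=w+t^{2N+1}e\in\RR((t))^d$ has a pole, lies in $U$ at the ordering $t>0$, and lies in $U'$ at the ordering $t<0$. The sets $U,U'$ are finite unions of sets defined by strict inequalities, so these properties persist under small $t$-adic perturbations. Hence we may assume that the $\gamma_i$ are regular functions of $s$ and that $\gamma_1$ is not constant.

Only finitely many proper subfields of $\RR(s)$ contain $\RR(\gamma_1)$. None of them contains the real vector space $W$ of regular functions of order at least $N'$ at $t=0$, since $s$ is a quotient of two elements of $W$. A real vector space is not a finite union of proper affine subspaces. So for large $N'$ we can add an element of $W$ to $\gamma_2$ and obtain $\RR(\gamma)=\RR(s)$.
\end{proof}

\begin{lemma}\label{realize}
Let $G\in\sn$, let $\gamma$ be as in Lemma \ref{arc}, and let $\Omega$ be a nonempty open subset of $\sym_n(\RR((t)))$. Suppose that for every $\Phi\in\Omega$ the pair $\Phi,G(\gamma)$ has a multiplier at each of the two orderings, but no element of $\RR((t))$ is a multiplier at both. Then some $F\in\sn$ satisfies (A1) but not (A2). The same holds for positive multipliers, (B1) and (B2).
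\end{lemma}

\begin{proof}
Every element of $\RR(s)$ has the form $p(\gamma)/q(\gamma)$ with $p,q\in\rx$. It is the $t$-adic limit of the values at $\gamma$ of the regular functions $pq/(q^2+\omega^{-N})$. Hence there is a symmetric matrix $F_0$ of regular functions on $\RR^d$ with $F_0(\gamma)\in\Omega$.

Let $C=\{h=0\}\subseteq\RR^d$ be the Zariski closure of $\gamma(\RR)$. Since $\RR(\gamma)=\RR(s)$, the set $C\setminus\gamma(\RR)$ is finite. So $F_0,G$ satisfy the condition in (A1) at all points of $C$ outside a compact set. Choose $N$ so large that $F_1=F_0+c\,\omega^{-N}I_n$ satisfies $F_1(\gamma)\in\Omega$ for every real $c$. Then choose $c>0$ so large that $F_1\succ0$ on that compact set.

The set $E$ of points at which $F_1,G$ violate (A1) is closed and semialgebraic, and it misses $C$. For large $N'$ the matrix $F_2=F_1+\omega^{N'}h^2I_n$ is positive definite on $E$. So $F_2,G$ satisfy (A1) everywhere, and $F_2(\gamma)=F_1(\gamma)\in\Omega$.

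Let $q$ be a common denominator of $F_2$ without real zeros, and put $F=q^2F_2$. If $r$ were a regular multiplier of $F,G$, then $r(\gamma)/q(\gamma)^2$ would be a multiplier of $F_2(\gamma),G(\gamma)$ at both orderings. The proof for (B1) and (B2) is identical.
\end{proof}

Every symmetric matrix over $\RR((t))$ is congruent to a diagonal one with entries in $\{0,\pm1,\pm t\}$. Moreover, $\diag(1,-1)$ is congruent to $\diag(t,-t)$.

\begin{lemma}\label{local}
If $G(\gamma)$ is congruent to $G_0\oplus G_1$ with $G_0=\diag(t,t,1)$, then a set $\Omega$ as in Lemma \ref{realize} exists. If $G_0=\diag(t,t)$ or $G_0=\diag(t,-1)$, then such a set exists for positive multipliers.
\end{lemma}

\begin{proof}
We may assume that $G(\gamma)=G_0\oplus G_1$, where $G_1$ has entries in $\RR[[t]]$. Put
$$\Omega=(\Phi_0\oplus t^{-2}I)+t^3\sym_n(\RR[[t]]),$$
with $\Phi_0$ taken from the following table.
$$\begin{array}{c|c|c|c}
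G_0&\Phi_0&r\text{ for }t>0&r\text{ for }t<0\\ \hline
\diag(t,t,1)&\diag(t,2t,3)&0&5/2\\
\diag(t,t)&\diag(t,2t)&1/2&3\\
\diag(t,-1)&\diag(2t^2,-t)&3t/2&-t
\end{array}$$
The listed values satisfy $(\Phi_0\oplus t^{-2}I)-rG(\gamma)\succeq\frac12t^2I_n$. So they are multipliers for every $\Phi\in\Omega$, and in the last two rows they are positive.

Suppose that $r\in\RR((t))$ is a multiplier at both orderings, positive at both in the last two rows. The diagonal entries of $\Phi-rG(\gamma)$ give the following inequalities, up to terms of positive order.
\begin{itemize}
\item First row: $r\le1$ for $t>0$, and $2\le r\le3$ for $t<0$.
\item Second row: $0\le r\le1$ for $t>0$, and $r\ge2$ for $t<0$.
\item Third row: $1\le r/t\le2$ for $t>0$, and $r/t\le0$ for $t<0$.
\end{itemize}
In each row the two-sided bound shows that $r$ (resp.\ $r/t$) is a power series. Its constant term would then satisfy incompatible inequalities.
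\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
(a) Suppose that (a1) and (a2) fail. Then the open sets
$$U=\{\max(n_+,n_-)\ge3\},\qquad U'=\{n_+n_->0\}$$
are unbounded. Their union contains every point at which $G$ has rank at least $3$, and some $3\times3$ minor of $G$ is nonzero. Take $\gamma$ from Lemma \ref{arc} and diagonalize $G(\gamma)$ as above. Multiplying $G(\gamma)$ by a nonzero scalar only rescales the multipliers. So we may assume that at least three diagonal entries belong to $\{1,t\}$.

Recall that $G(\gamma)$ is indefinite for $t<0$. If $t$ does not occur among the entries, then $-1$ does, and we replace $\diag(1,-1)$ by $\diag(t,-t)$. If $1$ does not occur, then $-t$ does, and we make the opposite replacement. In all cases we obtain a summand $\diag(t,t,1)$ or $\diag(1,1,t)$. Multiplication by $t$ turns the second into the first, up to congruence. Lemmas \ref{local} and \ref{realize} now give $F$ satisfying (A1) but not (A2).

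(b) Suppose that (b1), (b2) and (b3) fail. Then $\{n_+\ge1\}$ and $\{n_-\ge1\}$ are unbounded, and so is one of $\{n_-\ge2\}$ and $\{n_+\ge3\}$.

Assume first that $U'=\{n_-\ge2\}$ is unbounded, and put $U=\{n_+\ge1\}$. Then $U\cup U'$ contains every point at which $G$ has rank at least $2$, so Lemma \ref{arc} applies. At least two diagonal entries of $G(\gamma)$ belong to $\{-1,t\}$, and at least one belongs to $\{1,t\}$. If $t$ does not occur, replace $\diag(1,-1)$ by $\diag(t,-t)$. We obtain a summand $\diag(t,t)$ or $\diag(t,-1)$, and Lemmas \ref{local} and \ref{realize} give $F$ satisfying (B1) but not (B2).

Otherwise $n_-\le1$ outside a ball and $\{n_+\ge3\}$ is unbounded. The points at which $G$ has rank at least $3$ are then dense, so the open set $\{n_-\ge1\}$ contains arbitrarily distant points at which $G$ is indefinite. Thus (a1) and (a2) fail, and by part (a) some $F$ satisfies (A1) but not (A2). Let $\nu(a)\in(-\infty,+\infty]$ be the supremum of its multipliers at $a$. This function is semialgebraic, and it is continuous by \cite[Lemma 3.1]{c}. So $\max(-\nu,0)<\omega^N$ for some $N$. The pair $F+\omega^NG,\,G$ has a positive multiplier at every point, so it satisfies (B1). It has no regular multiplier, so it does not satisfy (B2).
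\end{proof}

\section{A geometric answer to the Questions}\label{sec6}

Let $F,G\in\sn$ satisfy (A1). If $G=0$, all assertions of Theorem \ref{pairs} are true, (C) being read as vacuous. So assume that $G\ne0$.

We use the notation of Section \ref{sec3} with $K=\rfx$. Let $\theta_1,\ldots,\theta_m\in L$ be the distinct roots of $\det(F-TG)$, and put $\theta_0=\infty$. For distinct indices $i,j,k,l$ put
$$\kappa_{ij,kl}=\frac{(\theta_i-\theta_k)(\theta_i-\theta_l)(\theta_j-\theta_k)(\theta_j-\theta_l)}{(\theta_i-\theta_j)^2(\theta_k-\theta_l)^2},$$
where factors containing $\theta_0$ are omitted. This is a function of the cross-ratio. In a projective coordinate in which the four points are $0,\infty,1,t$, it equals $t/(1-t)^2$.

By Hironaka's theorem \cite{h} there are a smooth projective $\RR$-variety $Y$ with function field $L$ and a simple normal crossings divisor $\Delta$ on $Y$ with the following properties.
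\begin{itemize}
\item Every $\kappa_{ij,kl}$ is a morphism $Y\to\PP^1$.
\item Outside $\Delta$, the coordinates $x_1,\ldots,x_d$ and the finite roots are regular, the diagonalizing matrix of Lemma \ref{split} is regular and invertible, and the nonzero $g_p$ and the differences of distinct finite roots are units.
\end{itemize}
Fix any such $Y$ and $\Delta$. For $y\in Y(\RR)\setminus\Delta$, the multipliers of $F,G$ at the point $x(y)$ form an interval with endpoints $\theta_i(y),\theta_j(y)$ for a unique pair $\{i,j\}$. Here both $\pm\infty$ count as $\theta_0$. The pair is determined by the signs of the $g_p$ and of the differences of the roots, by the same rule as the endpoints of $J_\sigma$. Let $Y_{ij}$ be the closure in $Y(\RR)$ of the set of points that give the pair $\{i,j\}$. The condition in Theorem \ref{pairs} is the following.

\begin{enumerate}
\item[(C)] For all distinct $i,j,k,l$, the function $\kappa_{ij,kl}$ vanishes on $Y_{ij}\cap Y_{kl}$, and no irreducible component of its divisor of poles meets both $Y_{ij}$ and $Y_{kl}$.
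\end{enumerate}

\begin{lemma}\label{two}
Let $\sigma,\tau\in X_L$, and suppose that $J_\sigma$ has endpoints $\theta_i,\theta_j$ and $J_\tau$ has endpoints $\theta_k,\theta_l$, where $i,j,k,l$ are distinct. Put $\kappa=\kappa_{ij,kl}$. Then $J_\sigma\cap J_\tau=\emptyset$ iff some valuation $v$ compatible with $\sigma$ and $\tau$ satisfies either $v(\kappa)<0$, or $v(\kappa)=0$ and $\bar\sigma=\bar\tau$.
\end{lemma}

\begin{proof}
Choose the projective coordinate in which the four points are $0,\infty,1,t$. Neither arc contains an endpoint of the other. So $J_\sigma=\{r\le_\sigma0\}\cup\{\infty\}$, the arc $J_\tau$ is the $\tau$-interval between $1$ and $t$, and $t$ is positive at both orderings. Interchanging $k$ and $l$ if necessary, we may assume that $t<_\tau1$. Then the arcs are disjoint iff all elements of the group
$$P=\{a\in L\mid t^N\le_\tau a\le_\tau t^{-N}\text{ for some }N\in\NN\}$$
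are $\sigma$-positive.

Suppose that $v$ is as in the statement. Since $t\in\OO$ and $\kappa=t/(1-t)^2\notin\mm$, the element $t$ is a unit. If $v(\kappa)<0$, then $t\in1+\mm$, and so $P\subseteq1+\mm$. If $\bar\sigma=\bar\tau$, then $P$ consists of units with positive residue. In both cases $P$ is $\sigma$-positive.

Conversely, suppose that $P$ is $\sigma$-positive. Let $\OO_\tau$ be the $\tau$-convex hull of $\RR$ in $L$, and put $e=1-t$. If $e$ is a unit of $\OO_\tau$, then $2\in P$. So $P$ is the group of $\tau$-positive units of the $\tau$-convex valuation ring $\OO_\tau[1/t]$. This valuation is therefore compatible with $\sigma$, with $\bar\sigma=\bar\tau$, and $v(\kappa)=0$.

If $e$ is not a unit of $\OO_\tau$, then $1+e\OO_\tau\subseteq P$. The radical $\mm$ of $e\OO_\tau$ is the maximal ideal of a $\tau$-convex valuation ring. For $a\in\mm$ we have $a^N\in e\OO_\tau$ for some odd $N$. Hence $1+a^N>_\sigma0$, and so $1+a>_\sigma0$. This valuation is therefore compatible with $\sigma$, and $v(\kappa)<0$.
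\end{proof}

\begin{prop}\label{geom}
Condition {\rm(C)} holds iff $J_\sigma\cap J_\tau\ne\emptyset$ for all $\sigma,\tau\in X_L$.
\end{prop}

\begin{proof}
Suppose that $J_\sigma\cap J_\tau=\emptyset$. Then the four endpoints are distinct. Take $v$ from Lemma \ref{two} and let $\zeta$ be its center on $Y$. The orderings $\bar\sigma,\bar\tau$ restrict to orderings of the residue field of $\zeta$. These are points $\sigma_0,\tau_0$ of the real spectrum, and they are specializations of $\sigma,\tau$. Since $Y_{ij}$ and $Y_{kl}$ are closed, $\sigma_0$ lies in the constructible set attached to $Y_{ij}$, and $\tau_0$ in the one attached to $Y_{kl}$.

If $v(\kappa)<0$, then $\zeta$ lies on a component of the divisor of poles of $\kappa$. By the Artin--Lang Theorem this component meets both $Y_{ij}$ and $Y_{kl}$. If $v(\kappa)=0$ and $\bar\sigma=\bar\tau$, then $\sigma_0=\tau_0$ and $\kappa(\zeta)\neq0$. By the same theorem, $\kappa$ is nonzero at some point of $Y_{ij}\cap Y_{kl}$. In both cases (C) fails.

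For the converse, let $y\in Y_{ij}$. Choose regular parameters $u_1,\ldots,u_d$ at $y$ such that $\Delta\subseteq\{u_1\cdots u_d=0\}$ near $y$. They define a lexicographic valuation $v_y$ with center $y$ and residue field $\RR$, which refines the order of vanishing along $u_1=0$. Every choice of signs for $u_1,\ldots,u_d$ is realized by an ordering compatible with $v_y$. The nonzero $g_p$ and the differences of the roots are units at $y$ times Laurent monomials in $u_1,\ldots,u_d$. So their signs at such an ordering are their signs on the corresponding orthant near $y$. Since $y\in Y_{ij}$, there is $\sigma\in X_{v_y}$ such that $J_\sigma$ has endpoints $\theta_i,\theta_j$.

If $y\in Y_{ij}\cap Y_{kl}$ and $\kappa(y)\ne0$, this construction gives $\sigma,\tau\in X_{v_y}$ with $\bar\sigma=\bar\tau$, and $v_y(\kappa)\le0$. If a component $E$ of the divisor of poles contains points $y\in Y_{ij}$ and $y'\in Y_{kl}$, note that $E\subseteq\Delta$, and take for $u_1$ a local equation of $E$ at each of these points. The resulting $\sigma,\tau$ are compatible with $\mathrm{ord}_E$, and $\mathrm{ord}_E(\kappa)<0$. In both cases $J_\sigma\cap J_\tau=\emptyset$ by Lemma \ref{two}.
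\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are immediate.

Assume (3) and let $\sigma,\tau\in X_L$. Choose two points outside the exceptional set at which the denominators of the $r_i$ and the principal minors of the matrices $F-r_iG$ have the same signs as at $\sigma$ and at $\tau$, respectively. Then (3) shows that some $r_i$ lies in $J_\sigma\cap J_\tau$. So (4) follows from Proposition \ref{geom}.

By Propositions \ref{geom} and \ref{field}, (4) gives $r\in\rfx$ with $F-rG\succ0$ on a dense subset of $\RR^d$. This implies (2) by continuity.

Finally, assume (2) and let $V\subseteq\RR^d$ be an irreducible algebraic set. The localization of $\rx$ at the ideal of $V$ is a regular local ring. So it is dominated by a valuation ring $\OO$ of $\rfx$ with residue field $\RR(V)$. Every ordering of $\RR(V)$ lifts to a compatible ordering of $\rfx$, at which $F-rG\succeq0$. If $r\in\OO$, then $F-\bar rG\succeq0$ at every ordering of $\RR(V)$. If $r\notin\OO$, then the semidefinite matrix $G-r^{-1}F$ reduces to $G$, so $G$ is semidefinite at every ordering of $\RR(V)$. In both cases Proposition \ref{field} gives a multiplier in $\RR(V)$. Lemma \ref{glue}, applied to $\MM_{F,G}$ with $h=1$, yields (A2).
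\end{proof}

\end{document}
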